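\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fA}{\mathfrak A}
\renewcommand{\Re}{\operatorname{Re}}
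\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Stability threshold of time-periodic shear flows\\ with Navier boundary conditions in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the 2D Navier-Stokes equations in a periodic channel with Navier boundary conditions, near a time-periodic shear flow whose time average is strictly monotone. The oscillation may have any amplitude and period, and it may reverse the shear. We identify a Floquet condition which is necessary and sufficient for the $L^2_t$ inviscid damping estimate of the forced linearized Euler equations. Under this condition we prove nonlinear enhanced dissipation and inviscid damping for vorticity perturbations of size $\nu^{1/3}$ in a Sobolev space, and of size $\nu^{1/2}$ in $L^2$. Every strictly monotone steady flow, even an unstable one, satisfies the condition once a suitable mean-zero oscillating Couette flow is added to it. On the other hand, we exhibit analytic flows which are strictly monotone and strictly convex at every instant and yet are exponentially unstable.
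\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

Let $\T=\R/2\pi\mathbb Z$ and $I=(-1,1)$. We consider a fluid in $\T\times I$ driven by a time-periodic body force and a time-periodic stress on the walls:
\begin{equation}\label{NS}
\begin{aligned}
&\p_t\mathbf v+\mathbf v\cdot\nabla\mathbf v+\nabla p=\nu\Delta\mathbf v+(\p_tU-\nu U'',0),\qquad \nabla\cdot\mathbf v=0,\\
&\mathbf v_2=0,\quad \p_y\mathbf v_1=U'\quad\text{on } y=\pm1 .
\end{aligned}
\end{equation}
Here $U=U(t,y)$ is $T$-periodic in time, and primes denote $y$-derivatives. The shear flow $(U,0)$ solves \eqref{NS} for every $\nu$. The stability of periodically forced flows is a classical subject; see the review \cite{Davis} and the recent numerical study \cite{LK}. We are concerned with the \emph{stability threshold}: how large, as a power of $\nu$, may a perturbation be and still undergo inviscid damping and enhanced dissipation?

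Much is known for the Couette flow $U=y$; see the survey \cite{BGM}. On $\T\times\R$, Sobolev perturbations of size $\nu^{1/2}$ were treated in \cite{BVW}, and of size $\nu^{1/3}$ in \cite{MZ,WZ1}. In the channel, the size $\nu^{1/2}$ was reached with no-slip conditions in \cite{CLWZ}, and $\nu^{1/3}$ with Navier conditions in \cite{WZ2}. For steady monotone flows, the linear theory rests on the spectrum of the Rayleigh operator \cite{WZZ,Jia,CWZ}.

Threshold theorems for time-dependent shear flows concern solutions of the heat equation, which vary on the time scale $\nu^{-1}$. Flows close to Couette, with Navier conditions, are stable at size $\nu^{1/2}$ \cite{BHIW}. Spectrally stable monotone flows on $\T\times\R$ are stable at size $\nu^{1/2}$ \cite{LZ}, and at size $\nu^{1/3}$ up to times of order $\nu^{-1}$ \cite{BH}. Convex or concave monotone flows with no-slip conditions are stable at size $\nu^{1/2}$ \cite{LSZ}. See also \cite{MRZ} for Couette flow with slowly varying forces. In these works the nonlocal term of the linearization is either small or is handled through the spectrum of the frozen profiles.

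The question of how far the Couette picture extends to time-dependent monotone flows is raised in \cite{LSZ}. For flows which change by order one in a time of order one, the damping and dissipation theorems that we know of concern passive scalars \cite{CH,BN}. For the vorticity equation, Poulin, Flierl and Pedlosky \cite{PFP} found, in discrete models and numerically, that oscillations can either stabilize or destabilize a shear flow.

We answer the question for time-periodic flows with Navier conditions. We (1) prove the thresholds $\nu^{1/3}$ and $\nu^{1/2}$ under a Floquet condition; (2) show that this condition characterizes linear inviscid damping; and (3) prove both effects of \cite{PFP} in forms which show that the instantaneous and mean profiles cannot replace the condition.

To state the results, assume throughout that
\begin{equation}\label{asU}
U\in C^1(\R;C^4(\bar I)),\qquad U(t+T)=U(t),\qquad \bar U:=\frac1T\int_0^TU\,dt\ \text{ satisfies }\ \bar U'>0\text{ on }\bar I .
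\end{equation}
No sign is imposed on $U'(t,y)$. Write $\mathbf v=(U,0)+u$. The mean of $u_1$ is conserved, and we remove it by a Galilean transformation. The vorticity $\omega=\p_yu_1-\p_xu_2$ solves
\begin{equation}\label{vort}
\begin{aligned}
&\p_t\omega+U\p_x\omega-U''\p_x\phi+u\cdot\nabla\omega=\nu\Delta\omega,\qquad u=\nabla^\perp\phi=(\p_y\phi,-\p_x\phi),\\
&\Delta\phi=\omega,\qquad \omega=\phi=0\ \text{ on }y=\pm1,\qquad \omega(0)=\omega_{in}.
\end{aligned}
\end{equation}
For $\omega_{in}\in L^2$ there is a unique global solution in $C_tL^2\cap L^2_{t,loc}H^1_0$. On the Fourier mode $e^{ikx}$, $k\ne0$, the linearized Euler equation with a force $F$ is
\begin{equation}\label{LE}
\p_t\omega+ikU\omega-ikU''\phi=F,\qquad \phi=\Delta_k^{-1}\omega,
\end{equation}
where $\Delta_k=\p_y^2-k^2$ is inverted with Dirichlet conditions. Put $\Phi=\int_0^tU\,ds$, $S(t,s)=e^{-ik(\Phi(t)-\Phi(s))}$, and
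\begin{equation}\label{KL}
K^L\phi(t)=ik\int_{t-L}^t\Delta_k^{-1}\big[S(t,s)U''(s)\phi(s)\big]\,ds .
\end{equation}
A \emph{Floquet mode} with multiplier $\mu$, $|\mu|\ge1$, is a nonzero $\phi\in L^2_{loc}(\R;H^1_0(I))$ such that, for some integer $k\neq0$,
\[
\phi(t+T)=\mu\phi(t)\qquad\text{and}\qquad K^L\phi\to\phi\ \text{ in }L^2_{loc}(\R;H^1_0)\text{ as }L\to\infty .
\]
By Duhamel's formula, the modes with $|\mu|>1$ are exactly the stream functions of the $L^2$ solutions of \eqref{LE} with $F=0$ and $\omega(t+T)=\mu\omega(t)$. For $|\mu|=1$ the definition also allows resonances, whose vorticity is not in $L^2$.

Below, $f_0$ is the $x$-average of $f$, $f_{\ne}=f-f_0$, and $\nabla_k=(ik,\p_y)$.

\begin{theorem}\label{thm:main}
Suppose that $U$ satisfies \eqref{asU} and has no Floquet modes. There are $c_0,\delta,\nu_0,C>0$, depending only on $U$, with the following property. Let $0<\nu\le\nu_0$, and let $\omega_{in}=\omega^s+\omega^r$ with real functions satisfying $\omega^s|_{y=\pm1}=0$ and
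\[
\eps_s:=\|\omega^s\|_{H^4_xH^1_y}\le c_0\nu^{1/3},\qquad \eps_r:=\|\omega^r\|_{L^2}\le c_0\nu^{1/2}.
\]
Then the solution of \eqref{vort} satisfies
\begin{align*}
\|\omega_{\ne}(t)\|_{L^2}&\le C(\eps_s+\eps_r)e^{-\delta\nu^{1/3}t},\qquad t\ge0,\\
\|\omega_0(t)\|_{L^2}&\le C(\eps_s+\eps_r)e^{-\delta\nu t},\qquad t\ge0,\\
\big\|e^{\delta\nu^{1/3}t}|\p_x|^{1/2}u_{\ne}\big\|_{L^2_tL^2}&\le C(\eps_s+\eps_r).
\end{align*}
\end{theorem}

\begin{theorem}\label{thm:lin}
Let $U$ satisfy \eqref{asU}.

\emph{(i)} $U$ has no Floquet modes if and only if there is $C$ such that, for all $k\ne0$, all solutions of \eqref{LE} on $t\ge0$ satisfy
\begin{equation}\label{ID}
\sup_t\|\omega\|_{L^2}+|k|\,\|\nabla_k\phi\|_{L^2_tL^2}\le C\big(\|\omega(0)\|_{L^2}+|k|^{-1}\|\nabla_kF\|_{L^2_tL^2}\big).
\end{equation}
In this case, if $F=0$ and $\omega(0)\in H^1_0$, then $\|\nabla_k\phi(t)\|_{L^2}\le C\br t^{-1}\|\omega(0)\|_{H^1}$.

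\emph{(ii)} If $U$ has a Floquet mode with $|\mu|>1$, then there is $\mu_0>1$ such that, for all small $\nu$, the linearization of \eqref{vort} has a nonzero solution with $\omega(t+T)=\mu_\nu\omega(t)$ and $|\mu_\nu|\ge\mu_0$.
\end{theorem}

\begin{theorem}\label{thm:ex}
\emph{(i)} Let $V\in C^4(\bar I)$ and $V'>0$ on $\bar I$. If $A\ge A_0(V)$ and $\Omega\ge\Omega_0(V,A)$, then
\[
U=V(y)+A\Omega\cos(\Omega t)\,y
\]
has no Floquet modes.

\emph{(ii)} If $0<\beta\le\beta_0$ and $0<d\le d_0(\beta)$, then
\[
U=y+\frac\beta2\Big[(1+\cos t)\sqrt{(y+\tfrac12)^2+d^2}+(1-\cos t)\sqrt{(y-\tfrac12)^2+d^2}\Big]
\]
has a Floquet mode with $|\mu|>1$. This flow satisfies $|U'-1|\le\beta$ and $U''>0$ everywhere.
\end{theorem}

\begin{remark}
In Theorem \ref{thm:ex}(i), $V$ may be Kelvin-Helmholtz unstable, while Theorem \ref{thm:main} applies to $U$. In (ii), every instantaneous profile and the mean profile satisfy Rayleigh's criterion, so that criterion fails for time-periodic flows. The flows $U=a(t)y$ with $\bar a>0$ have no Floquet modes, because $U''=0$.
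\end{remark}

\begin{remark}
The estimates of Theorem \ref{thm:main} pass to the linearized equation as the data tend to zero. They are therefore false in the situation of Theorem \ref{thm:lin}(ii). The exponents $1/3$ and $1/2$ are those known for Couette flow. We do not prove that they are optimal, and we do not treat no-slip conditions.
\end{remark}

\section{Outline}

\subsection{Linearized Problem}
Write
\[
\Phi=t\bar U+P,\qquad b=\bar U',\qquad \Gamma=\p_y+\Phi'\p_x .
\]
The function $P$ is periodic, hence bounded in $C^4$, and $P(0)=0$. The vector field $\Gamma$ commutes with $\p_t+U\p_x$. For $|\kappa|\ge1$ let $H^1_\kappa$ denote $H^1(I)$ with the norm $\|g\|_{1,\kappa}^2=\|g'\|^2+\kappa^2\|g\|^2$. Let $H^{-1}_\kappa$ and $H^*_\kappa$ be the duals of $H^1_0$ and $H^1$ for this norm, with norms $\|\cdot\|_{-1,\kappa}\le\|\cdot\|_{*,\kappa}$. Then $\|\Delta_k^{-1}g\|_{1,k}=\|g\|_{-1,k}$.

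The operators \eqref{KL} converge in norm to an operator $K$ on $L^2(\R;H^1_0)$. Functions on $(0,t_*)$ are always extended by zero before $K$ is applied. The stream function in \eqref{LE} then solves $\phi=K\phi+\phi^0$, where $\phi^0$ comes from free transport. Since $K$ commutes with the shift by $T$, it has an operator-valued symbol $K(z)$, $|z|\le1$, as in time-periodic scattering theory \cite{How}. The Floquet modes form the kernel of $1-K(1/\mu)$. This leads to Theorem \ref{thm:lin} and to the following estimates, proved in Section \ref{sec:lin}.

\begin{proposition}\label{prop:lin}
Suppose that $U$ has no Floquet modes. Uniformly in $k\ne0$ and $t_*>0$,
\begin{equation}\label{inv}
\|\psi\|_{L^2(0,t_*;H^1_k)}\lesssim\|(1-K)\psi\|_{L^2(0,t_*;H^1_k)}\qquad\text{for }\psi\in L^2(0,t_*;H^1_0).
\end{equation}
If $\omega$ solves \eqref{LE} with $F=0$ and $\omega(0)\in H^1_0$, then $\omega(t)\in H^1_0$ and
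\begin{equation}\label{prof}
\sup_t\|e^{ik\Phi}\omega\|_{H^1}+\|\Gamma\phi\|_{L^2L^2}+|k|\,\|\br t\phi\|_{L^2L^\infty}\lesssim\|\omega(0)\|_{H^1}.
\end{equation}
\end{proposition}

\subsection{Nonlinear Problem}
Set $\gamma=\nu^{1/3}$ and $\eps=\sum_k\br k^3\|\omega^s_k\|_{H^1}\lesssim\eps_s$, and assume $\eps\le\gamma\le1$. Following the strategy of Wei and Zhang \cite{WZ2}, we subtract an approximate solution so that the remainder has size $\nu^{1/2}$. Let $\omega^E_k$ solve \eqref{LE} with $F=0$ and datum $\omega^s_k$. Define the real function $\omega^a$, with stream function $\phi^a$ and velocity $u^a$, by
\[
\omega^a_0=e^{\nu t\p_y^2}\omega^s_0,\qquad \omega^a_k=m_k\omega^E_k,\qquad m_k=\exp\Big(-\tfrac13\nu k^2b^2t^3-ik\int_0^t\p_y\phi^a_0\,ds\Big),
\]
where the heat flow has Dirichlet conditions. Its residual is
\[
\cR=(\p_t+U\p_x-\nu\Delta)\omega^a-U''\p_x\phi^a+u^a\cdot\nabla\omega^a .
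\]
Let $w=\omega-\omega^a$, with velocity $u^w$. For $\delta\in(0,1]$ put $\lambda=e^{\delta\gamma t}$ and $\Lambda f=f_0+\lambda f_{\ne}$. The unknown $W=\Lambda w$, with $\psi=\Delta^{-1}W$, satisfies $W(0)=\omega^r$ and
\begin{equation}\label{eqW}
(\p_t+U\p_x-\nu\Delta)W=U''\p_x\psi+N,\qquad N=\delta\gamma W_{\ne}-\Lambda\big(u\cdot\nabla w+u^w\cdot\nabla\omega^a+\cR\big).
\end{equation}

Fix $t_*>0$. Let $\varrho_0=1$ and $\varrho_l=e^{-\gamma t}/|l|$ for $l\ne0$. On $(0,t_*)$ define
\begin{gather*}
\cE(W)^2=\sup_t\|W\|^2+\nu\|\nabla W\|^2_{L^2L^2},\qquad \cB(W)^2=\gamma\|W_{\ne}\|_{L^2L^2}^2,\\
\cD_l(W)^2=\sum_{k\ne l}|k-l|\int_0^{t_*}\varrho_l^2\,\|e^{il\Phi}W_k\|_{-1,k-l}^2\,dt,\qquad \|W\|_X=\cE+\cB+\sup_{l\in\mathbb Z}\cD_l .
\end{gather*}
When the argument of $\cE$, $\cB$ or $\cD_l$ is omitted, it is $W$. The term $\cB$ measures enhanced dissipation, and $\cD_0^2=\sum_{k\ne0}|k|\|\psi_k\|^2_{L^2H^1_k}$ measures inviscid damping. The other $\cD_l$ control echoes, and play the role of the echo multiplier of \cite{WZ1}.

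\begin{proposition}\label{prop:main}
Suppose that $U$ has no Floquet modes. There are $C_0,\nu_0>0$, depending only on $U$, such that for $\nu\le\nu_0$, $\delta\in(0,1]$ and all $t_*$,
\[
\|W\|_X\le C_0\,\cG,\qquad \cG:=\|W(0)\|+\gamma^{1/2}\eps+\big(\delta+\gamma^{-1}\eps+\nu^{-1/2}\|W\|_X\big)\|W\|_X .
\]
\end{proposition}

The proof, in Section \ref{sec:NL}, has two steps. The singular integral operators of Section \ref{sec:J} bound $\|W\|_X$ in terms of $\cG$ and finitely many scalar functions of time. Since $U''$ is not small, they cannot do more. We then show that these scalar functions obey the inviscid equation up to small errors, so that \eqref{inv} applies.

\subsection{Notations}
We write $\|\cdot\|$ and $\br{\cdot,\cdot}$ for the $L^2$ norm and inner product, normalized on $\T\times I$ so that $\|f\|^2=\sum_k\|f_k\|^2$. Also $\br t=(1+t^2)^{1/2}$. In $L^pY$ the first norm is in time, unless subscripts indicate otherwise. Implicit constants depend only on $U$ unless stated otherwise.

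Let $J=\bar U(I)$, with variable $v$, and define the unitary map $\cV:L^2(I)\to L^2(J)$ by $(\cV g)(\bar U(y))=b^{-1/2}g(y)$. We will often use the following fact:
\begin{equation}\label{iso}
\cV e^{ijP(t)}\ \text{ is an isomorphism for }\|\cdot\|_{\pm1,\kappa}\text{ and }\|\cdot\|_{*,\kappa},\text{ uniformly in }t\text{ and }|j|\le\kappa .
\end{equation}
Finally, $\cF_kg(t,\eta)=\int_Je^{-i\eta v}\cV(e^{ik\Phi(t)}g)\,dv$ is the Fourier transform of the profile of $g$. If $j=k-l$, then $\cV(e^{ik\Phi}g)=e^{ijtv}\cV(e^{ijP}e^{il\Phi}g)$. Hence, for $\kappa\ge|j|\ge1$,
\begin{equation}\label{four}
\|e^{il\Phi}g\|_{1,\kappa}^2\approx\int\big(\kappa^2+(\eta-jt)^2\big)|\cF_kg|^2d\eta,\qquad
\|e^{il\Phi}g\|_{*,\kappa}^2\lesssim\int\frac{|\cF_kg|^2\,d\eta}{\kappa^2+(\eta-jt)^2}.
\end{equation}
The first relation is for $g\in H^1_0$ and uses extension by zero. The second holds for $g\in L^2$, by extending test functions to $H^1(\R)$. We also record
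\begin{equation}\label{pi}
\int_\R\frac{dt}{\kappa^2+(\eta-jt)^2}=\frac{\pi}{|j|\kappa}.
\end{equation}

\section{Properties of the Damping Operators}\label{sec:J}

Let $R_\kappa=(\kappa^2-\p_v^2)^{-1}$ on $J$ with Dirichlet conditions, and let $G_\kappa$ be its kernel. For an integer $j\ne0$, $0<\sigma\le1$ and $|j|\le\kappa\le|j|+\sigma^{-1}$, define
\[
\fJ=\kappa\int_0^\infty e^{-2\sigma s}\,e^{ijsv}R_\kappa e^{-ijsv}\,ds,\qquad\text{with kernel}\quad\frac{\kappa\,G_\kappa(v,v')}{2\sigma-ij(v-v')}.
\]
Dividing the Green's function by $v-v'$, in order to obtain a positive commutator that respects the boundary conditions, is an idea of Bedrossian, He, Iyer and Wang \cite{BHIW}. We need a version with a free scale $\kappa$ and a regularization $\sigma$. The latter makes $\fJ$ gain a derivative.

\begin{lemma}\label{lem:J}
The operator $\fJ$ is self-adjoint, maps $L^2$ into $H^1_0$, and satisfies
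\begin{gather}
2\sigma\fJ-ij[v,\fJ]=\kappa R_\kappa,\qquad 0\le\fJ\le\pi/|j|,\qquad \|\p_v\fJ g\|\lesssim\sigma^{-1}\|g\|,\label{J1}\\
\|(\p_v+i\eta)\fJ g\|\lesssim|j|^{-1}\|(\p_v+i\eta)g\|\qquad\text{for all }g\in H^1_0,\ \eta\in\R.\label{J2}
\end{gather}
\end{lemma}
\begin{proof}
The identity is read from the kernel. Let $g_s=e^{-ijsv}g$. Since $\br{R_\kappa g,g}=\|g\|_{-1,\kappa}^2\le\frac1{2\pi}\int(\kappa^2+\eta^2)^{-1}|\hat g|^2d\eta$, formula \eqref{pi} gives
\begin{equation}\label{kato}
\int_\R\br{R_\kappa g_s,g_s}\,ds\le\frac\pi{|j|\kappa}\|g\|^2 .
\end{equation}
Thus $0\le\fJ\le\pi/|j|$. The integral defining $\fJ g$ converges in $H^1_0$, and
\[
\p_v\fJ g=\kappa\int_0^\infty e^{-2\sigma s}e^{ijsv}(ijs+\p_v)R_\kappa g_s\,ds .
\]
The term with $ijs$ is $ij$ times a nonnegative operator. By \eqref{kato} and $se^{-2\sigma s}\le\sigma^{-1}$, it has norm at most $\pi/\sigma$. For the other term use $\|\p_vR_\kappa g_s\|^2\le\br{R_\kappa g_s,g_s}$, Cauchy-Schwarz and \eqref{kato}. Its norm is $\lesssim(\kappa/(|j|\sigma))^{1/2}\lesssim\sigma^{-1}$.

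Let $v_\pm$ be the endpoints of $J$. Let $h_\pm$ solve $h''=\kappa^2h$ with $h_\pm(v_\pm)=1$ and $h_\pm(v_\mp)=0$, so that $0\le h_\pm\le e^{-\kappa|v-v_\pm|}$. For $g\in H^1_0$, the function $[\p_v,R_\kappa]g$ solves the same equation and has boundary values $(R_\kappa g)'(v_\pm)=\mp\br{g,h_\pm}$. Hence $[\p_v,R_\kappa]g=\sum_\pm\mp\br{g,h_\pm}h_\pm$. By Plancherel's theorem,
\[
|\br{[\p_v,\fJ]g,f}|\le\kappa\sum_\pm\int_\R|\widehat{gh_\pm}(js)|\,|\widehat{fh_\pm}(js)|\,ds\le\frac{2\pi\kappa}{|j|}\sum_\pm\|gh_\pm\|\,\|f\| .
\]
Since $\kappa h_\pm\le|v-v_\pm|^{-1}$, Hardy's inequality applied to $e^{i\eta v}g$ gives $\kappa\|gh_\pm\|\le2\|(\p_v+i\eta)g\|$. Together with $\|\fJ\|\le\pi/|j|$, this proves \eqref{J2}.
\end{proof}

We now transfer $\fJ$ to the oscillating flow. For integers $k\ne l$ and $j=k-l$, set
\[
\cT=\cV\,e^{ikP}e^{ilt\bar U},\qquad \fA=\cT^{-1}\fJ\,\cT .
\]

\begin{lemma}\label{lem:A}
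We have $0\le\fA\le\pi/|j|$. For $t\ge0$ and every integer $l'\ne k$,
\begin{align}
\|\p_y\fA g\|&\lesssim\Big(\sigma^{-1}+\frac{\br k+|l|t}{|j|}\Big)\|g\|,\label{A1}\\
\|e^{il'\Phi}\fA g\|_{\pm1,k-l'}&\lesssim|j|^{-1}\|e^{il'\Phi}g\|_{\pm1,k-l'},\label{A2}
\end{align}
where $g\in H^1_0$ in the case of the plus sign. If $g\in L^2H^1_0$ and $(\p_t+ikU)g=F\in L^2H^{-1}$, then, with $c=c(U)>0$,
\begin{equation}\label{A3}
\frac d{dt}\br{\fA g,g}+c\,\kappa\|e^{il\Phi}g\|^2_{-1,\kappa}\le2\sigma\br{\fA g,g}+2\Re\br{F,\fA g}.
\end{equation}
\end{lemma}
\begin{proof}
For every $l'$ we have $\cV(e^{i(k-l')P}e^{il'\Phi}g)=e^{i(l'-l)tv}\cT g$. Taking $l'=0$, we obtain \eqref{A1} from \eqref{J1}. By \eqref{iso},
\[
\|e^{il'\Phi}g\|_{1,k-l'}\approx\|(\p_v+i(l'-l)t)\cT g\|+|k-l'|\,\|g\| .
\]
So \eqref{J2} gives \eqref{A2} with the plus sign, and the minus sign follows by self-adjointness. Finally, $\cT(\p_t+ikU)=(\p_t+ijv)\cT$ and $\br{R_\kappa\cT g,\cT g}\approx\|e^{il\Phi}g\|^2_{-1,\kappa}$. Thus \eqref{A3} follows from the identity in \eqref{J1}.
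\end{proof}

\section{The Linearized Problem}\label{sec:lin}

\subsection{Free Transport}
We begin with a smoothing estimate in the sense of Kato \cite{Kato}.

\begin{lemma}\label{lem:free}
Let $\kappa\ge|k|\ge1$ and $(\p_t+ikU)\omega=F$ for $t\ge0$. If $F\in L^2H^1_0$, then
\begin{equation}\label{free}
\sup_t\|\omega\|+(|k|\kappa)^{1/2}\|\omega\|_{L^2H^*_\kappa}\lesssim\|\omega(0)\|+|k|^{-1}\|F\|_{L^2H^1_k}.
\end{equation}
If only $F\in L^2H^1$, the same holds with $H^{-1}_\kappa$ in place of $H^*_\kappa$. Moreover $K^L\to K$ on $L^2(\R;H^1_0)$, and for the norm of $L^2(\R;H^1_k)$,
\begin{equation}\label{Kbd}
\|K\|\lesssim|k|^{-1},\qquad \|K-K^L\|\lesssim|k|L^{-1/2}.
\end{equation}
The constants depend only on $\bar U$, $\sup|P'|$ and $\sup_t\|U''\|_{C^1}$.
\end{lemma}
\begin{proof}
Since $\p_t\cF_k\omega=\cF_kF$, we have $|\cF_k\omega(t,\eta)|\le\rho(\eta):=|\cF_k\omega(0,\eta)|+\int|\cF_kF(s,\eta)|\,ds$. Cauchy-Schwarz in $s$, \eqref{pi} and \eqref{four} bound $\|\rho\|_{L^2}$ by the right side of \eqref{free}. A second use of \eqref{four} and \eqref{pi} gives \eqref{free}.

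If $F$ does not vanish on the walls, extend $\cV(e^{ikP}F)$ to $H^1(\R)$ and repeat the argument for $\p_t+ikv$ on $\R$. The restriction of this solution to $J$ is $\cV(e^{ikP}\omega)$, and restriction is bounded on $H^{-1}_\kappa$.

The first argument works equally on $t\in\R$. With $F=ikU''\phi$ it gives the bound on $K$. In $K-K^L$ we have $t-s\ge L$, so one of $|\eta-kt|$ and $|\eta-ks|$ is at least $L/2$. On that set the corresponding integral \eqref{pi} is $O(1/L)$. This gives the second bound in \eqref{Kbd}.
\end{proof}

\subsection{The Floquet Criterion}
Fix $k$ and let $\cH=L^2(0,T;H^1_0)$. Extend $\phi\in\cH$ to negative times by $\phi(t-T)=z\phi(t)$, apply $K^L$, and restrict to $(0,T)$. This defines an operator $K^L(z)$ on $\cH$, which is a polynomial in $z$. Its coefficients are Hilbert-Schmidt, because $\Delta_k^{-1}:L^2(I)\to H^1_0(I)$ is.

Since $S(t+T,s+T)=S(t,s)$, the operator $K^L$ is the convolution with these coefficients on $L^2(\R;H^1_0)=\ell^2(\mathbb Z;\cH)$. Plancherel's theorem and the maximum principle give
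\[
\sup_{|z|\le1}\|K^L(z)-K^{L'}(z)\|=\|K^L-K^{L'}\| .
\]
By \eqref{Kbd}, $K^L(z)$ converges uniformly on the closed disc. The limit $K(z)$ is compact, continuous for $|z|\le1$, analytic for $|z|<1$, and satisfies $\|K(z)\|\le\|K\|$. The operator $1-K(0)$ is invertible, since $K(0)$ is a Volterra operator with bounded kernel. The Floquet modes with multiplier $\mu$ are the nonzero elements of $\ker(1-K(1/\mu))$.

\begin{proof}[Proof of \eqref{inv} and of the equivalence in Theorem \ref{thm:lin}(i)]
Suppose that there are no modes. By the Fredholm alternative, $(1-K(z))^{-1}$ exists and is continuous on the closed disc, and it is analytic inside. It is therefore the symbol of a bounded inverse of $1-K$ which is causal: its output before a multiple of $T$ depends only on the input before that time. The Volterra equation $(1-K)\psi=g$ on $(0,t_*)$ has a unique solution, so extending $g$ by zero gives \eqref{inv}. The constant is uniform in $k$ because $\|K\|\le1/2$ for large $|k|$.

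For a solution of \eqref{LE} we have $(1-K)\phi=\Delta_k^{-1}\omega^0$, where $\omega^0$ solves the free equation with the same datum and force. Lemma \ref{lem:free} and \eqref{inv} bound $\phi$ as in \eqref{ID}. Lemma \ref{lem:free} with the force $F+ikU''\phi$ then bounds $\sup\|\omega\|$. Since $U''\phi\in H^1_0$, it also gives
\begin{equation}\label{star}
|k|\,\|\omega\|_{L^2H^*_k}\lesssim\|\omega(0)\|\qquad\text{if }F=0 .
\end{equation}

Conversely, assume \eqref{ID}. Given $g\in L^2(0,t_*;H^1_0)$, solve \eqref{LE} with zero datum and $F=ikU''g$. Then $(1-K)(\phi+g)=g$ and $\|\phi\|\lesssim\|g\|$, so \eqref{inv} holds. By periodicity and density, \eqref{inv} holds on $(-\infty,T)$ as well. Apply it to functions with $\psi(t-T)=z\psi(t)$, $|z|<1$. We obtain $\|\psi\|_{\cH}\lesssim\|(1-K(z))\psi\|_{\cH}$ uniformly in $z$. By continuity this holds for $|z|=1$ too, and so there are no modes.
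\end{proof}

The following form of Hurwitz's theorem will be used twice.

\begin{lemma}\label{lem:hur}
Let $K_n(z)$ be analytic for $|z|<1$ with compact values, and let $K_n\to K_\infty$ locally uniformly. Suppose that $1-K_\infty(0)$ is invertible and $1-K_\infty(z_0)$ is not. Then, for large $n$, any given neighborhood of $z_0$ contains a point at which $1-K_n$ is not injective.
\end{lemma}
\begin{proof}
By the analytic Fredholm theorem, $1-K_\infty$ is invertible on all small circles around $z_0$. On such a circle, $(1-K_n)^{-1}$ is bounded uniformly for large $n$. If, along a subsequence, $1-K_n$ were injective inside the circle, the maximum principle would bound $(1-K_n(z_0))^{-1}$ uniformly. Then $1-K_\infty(z_0)$ would be injective, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}(ii)]
Let $S_\nu(t,s)$ be the Dirichlet propagator of $\p_t+ikU-\nu\Delta_k$. For $|z|<1$ define $K_\nu(z)$ like $K(z)$, with $S_\nu$ in place of $S$. Both propagators are contractions on $L^2$, so the Taylor coefficients are Hilbert-Schmidt and uniformly bounded. For $g\in H^1_0$, an energy estimate gives
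\[
\|(S_\nu-S)(t,s)g\|^2\le\nu\int_s^t\|S(\tau,s)g\|^2_{1,k}\,d\tau\lesssim\nu\br{t-s}^3\|g\|_{1,k}^2 .
\]
Thus $K_\nu\to K$ locally uniformly. By Lemma \ref{lem:hur}, for small $\nu$ there are $z$ near $1/\mu$ and $\phi\ne0$ with $\phi=K_\nu(z)\phi$. Then $\omega=ik\int_{-\infty}^tS_\nu(t,s)U''\phi\,ds$ is the required solution, with $\mu_\nu=1/z$.
\end{proof}

\subsection{Regularity of the Profile}
We prove \eqref{prof} by the vector field method, as in \cite{WZZhu}. The space $H^1_0$ is preserved because $U''\phi\in H^1_0$. Let
\[
X=b^{-1}(\p_y+ikP'),\qquad Y=b^{-1}\Gamma=X+ikt,\qquad \chi=Y\phi-\Delta_k^{-1}Y\omega=X\phi-\Delta_k^{-1}X\omega .
\]
The operator $Y$ commutes with $\p_t+ikU$ and with $X$. We have
\[
\Delta_k\chi=[\p_y^2,X]\phi=(p_1\phi')'+p_2\phi'+k(p_3\phi'+p_4\phi)
\]
with bounded coefficients $p_i$. Hence $\|\Delta_k\chi\|_{-1,k}\lesssim\|\phi\|_{1,k}$. On the walls $\chi=\phi'/b$. Moreover $\phi'(\pm1)=\pm\br{\omega,h_\pm}$, where now $h_\pm=\sinh(k(1\pm y))/\sinh2k$ and $\|h_\pm\|_{1,k}\lesssim|k|^{1/2}$. Subtracting $\sum_\pm\chi(\pm1)h_\pm$ from $\chi$ and using \eqref{star}, we find
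\[
\|\chi\|_{1,k}\lesssim|k|\,\|\omega\|_{*,k},\qquad \|\chi\|_{L^2H^1_k}\lesssim\|\omega(0)\| .
\]
Now $Y\omega$ solves \eqref{LE} with $F=ik(U''\chi+b^{-1}U'''\phi)$. By \eqref{ID},
\[
\sup_t\|Y\omega\|+\|Y\phi\|_{L^2H^1_k}\lesssim\|\omega(0)\|_{H^1}.
\]
This bounds the first two terms of \eqref{prof}. For any $g$ we have $\|g\|_{L^\infty}\lesssim\|g\|+\|Yg\|$, by the Sobolev inequality for $e^{ik\Phi}g$. Since $YX\phi=XY\phi$, it follows that
\[
\|X\phi\|_{L^\infty}+\|Y\phi\|_{L^\infty}\lesssim\|\phi\|_{1,k}+\|Y\phi\|_{1,k}.
\]
The identity $ikt\phi=Y\phi-X\phi$ and \eqref{ID} now bound the last term of \eqref{prof}. Similarly, $ikt\omega=Y\omega-X\omega$ gives $t\|\omega\|_{-1,k}\lesssim\|Y\omega\|+\|\omega\|$. This is the decay claimed in Theorem \ref{thm:lin}(i). The proofs of Proposition \ref{prop:lin} and Theorem \ref{thm:lin} are complete.

\subsection{Stabilization by an Oscillating Shear}
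Here $\bar U=V$, $U''=V''$ and $P=A\sin(\Omega t)\,y$. The oscillation shifts the $y$-frequency by $kA\sin\Omega t$, while the mean shear moves it in one direction only. For large $A$, this makes $K$ almost triangular with respect to the value of $\sin\Omega t$. The next lemma quantifies this.

\begin{lemma}\label{lem:osc}
For $\Im c>0$, $\xi\in\R$ and $g\in H^1_0(I)$,
\[
\Big|\int_I\frac{e^{i\xi y}g}{V-c}\,dy\Big|\le C_V\,(1+\xi_-)^{-1/2}\|g\|_{H^1},\qquad \xi_-=\max(-\xi,0).
\]
\end{lemma}
\begin{proof}
Extend $V$ to $\R$ with $V'$, $1/V'$ and $V''$ bounded. Let $V(y_c)=\Re c$ and $\ell(y)=V'(y_c)(y-y_c)-i\Im c$. Since $1/\ell=i\int_0^\infty e^{-i\tau\ell}d\tau$,
\[
\Big|\int_I\frac{e^{i\xi y}g}{\ell}\,dy\Big|\lesssim\int_{-\xi}^\infty|\hat g(\eta)|\,d\eta\lesssim(1+\xi_-)^{-1/2}\|g\|_{H^1}.
\]
By Taylor's formula, $r=(V-c)^{-1}-\ell^{-1}$ satisfies $|r|\lesssim1$ and $|r'|\lesssim|y-y_c|^{-1}$. If $|\xi|\geq 1$, estimate $\int e^{i\xi y}gr$ directly on $|y-y_c|\le|\xi|^{-1/2}$ and integrate by parts elsewhere. This gives $|\int e^{i\xi y}gr|\lesssim\br\xi^{-1/2}\|g\|_{H^1}$, a bound which is trivial for $|\xi|\le1$.
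\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}(i)]
By conjugation we may take $k>0$. By \eqref{Kbd} there are no modes with $k>k_0(V,A)$, whatever $\Omega$ is. Let $k\le k_0$ and $0<|z|<1$. Write $z=e^{ikcT}$ with $\Im c>0$ and $|\Re c|\le\Omega/(2k)$, where $T=2\pi/\Omega$.

If $\phi=e^{-ikct}\tilde\phi$ with $\tilde\phi$ periodic, then $K(z)\phi=e^{-ikct}\Delta_k^{-1}(e^{-ikP}f)$, where $f$ is the periodic solution of
\[
\big(\p_t+ik(V-c)\big)f=ikV''e^{ikP}\tilde\phi .
\]
Expand in Fourier series in $t$. If $\Omega\ge4k_0\|V\|_{L^\infty}$, then $|n\Omega+k(V-c)|\ge\Omega/4$ for all $n\ne0$. Therefore
\[
f=\frac{V''}{V-c}\,\frac1T\int_0^Te^{ikP(s)}\tilde\phi(s)\,ds+\tilde f,\qquad \|\tilde f\|_{L^2(0,T;L^2)}\le C_V\Omega^{-1}\|\tilde\phi\|_{L^2(0,T;H^1_k)} .
\]
Pair $e^{-ikP(t)}f$ with $h\in H^1_0$ and apply Lemma \ref{lem:osc} with $g=V''\tilde\phi(s)\bar h$ and $\xi=kA(\sin\Omega s-\sin\Omega t)$. With $\theta=\Omega t$ and $\theta'=\Omega s$, we obtain
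\[
\|e^{-ikP(t)}f(t)\|_{-1,k}\le C_V\int_0^{2\pi}\frac{\|\tilde\phi(\theta'/\Omega)\|_{1,k}\,d\theta'}{\big(1+A(\sin\theta-\sin\theta')_+\big)^{1/2}}+\|\tilde f(t)\| .
\]
Now use the weight $e^{M\sin\theta}$, which multiplies this kernel by $e^{M(\sin\theta-\sin\theta')}$. As $A\to\infty$, the weighted kernel converges boundedly and almost everywhere to
\[
\mathbf 1_{\{\sin\theta'>\sin\theta\}}\,e^{-M(\sin\theta'-\sin\theta)} .
\]
The Hilbert-Schmidt norm of this limit tends to zero as $M\to\infty$.

Choose $M$, then $A_0$, then $\Omega_0$ large. Then $K(z)$ has norm at most $1/2$ on $\cH$ equipped with the norm $\|e^{M\sin\Omega t}|z|^{t/T}\phi\|_{L^2(0,T;H^1_k)}$. By continuity this remains true for $|z|=1$. Hence $1-K(z)$ is injective for $0<|z|\le1$.
\end{proof}

\subsection{Instability Without Inflection Points}
\begin{proof}[Proof of Theorem \ref{thm:ex}(ii)]
The mechanism is a parametric resonance between two vorticity fronts, in the spirit of \cite{PFP}. Take $k=1$, $y_1=-\frac12$, $y_2=\frac12$, $a_1=1+\cos t$ and $a_2=1-\cos t$. The inequalities for $U'$ and $U''$ follow from $a_j\ge0$ and $a_1+a_2=2$.

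First let $d=0$. Then $U''=\beta\sum_ja_j\delta_{y_j}$, $U(y_1)=y_1+\beta a_2/2$ and $U(y_2)=y_2+\beta a_1/2$. Let $g_{jl}>0$ be the Dirichlet Green's function of $1-\p_y^2$ at $(y_j,y_l)$, so that $g_{11}=g_{22}$ and $g_{12}=g_{21}$. The measure $\omega=\sum_je^{-iy_jt}q_j(t)\delta_{y_j}$ solves \eqref{LE} with $F=0$ provided that
\[
\dot q=-i\beta\begin{pmatrix}\frac12a_2+g_{11}a_1&g_{12}a_1e^{-it}\\ g_{12}a_2e^{it}&\frac12a_1+g_{11}a_2\end{pmatrix}q .
\]
The monodromy matrix is $1+2\pi\beta B+O(\beta^2)$, where
\[
B=-i\big(\tfrac12+g_{11}\big)-\frac{ig_{12}}2\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The eigenvalues of $B$ have real parts $\pm g_{12}/2$. So for small $\beta$ there is a nonzero solution with $\omega(t+2\pi)=\mu\omega(t)$ and $|\mu|>1$. By Duhamel's formula from $t=-\infty$, its stream function satisfies $\phi=K_0(1/\mu)\phi$. Here $K_d(z)$ denotes the symbol associated with the flow $U=U_d$.

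For all $d\ge0$ the mass of $U_d''$ is at most $2\beta$. Hence the kernel in \eqref{KL} is bounded on $H^1_0$, uniformly in $d,t,s$. In particular $K_d(z)$ is defined for $|z|<1$ and $d\ge0$, and $1-K_0(0)$ is invertible. As $d\to0$ we have $U_d\to U_0$ in $H^1$, and thus $U_d''\to U_0''$ in $H^{-1}$, uniformly in $t$. Since $H^1(I)$ is an algebra, the kernels converge in operator norm, uniformly for bounded $t-s$. So $K_d(z)\to K_0(z)$ locally uniformly in $|z|<1$, and Lemma \ref{lem:hur} concludes the proof.
\end{proof}

\section{Nonlinear Estimates}\label{sec:NL}

\subsection{The Approximate Solution}
\begin{lemma}\label{lem:app}
Let $f_k=e^{ik\Phi}\omega^a_k$. Then
\begin{gather}
\sup_t\|\omega^a_0\|_{H^1}+\sum_{k\ne0}k^2\sup_te^{3\gamma t}\|f_k\|_{H^1}\lesssim\eps,\label{a1}\\
\sum_{k\ne0}\Big(\|e^{2\gamma t}\br tk\phi^a_k\|_{L^2L^\infty}+\|e^{2\gamma t}\Gamma\phi^a_k\|_{L^2L^2}\Big)+\cD_0(\Lambda\omega^a)\lesssim\eps .\label{a2}
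\end{gather}
Moreover $\cR=\cR^1+\nu\p_y\cR^2$, with
\begin{equation}\label{a3}
\|\lambda\cR^1\|_{L^1L^2}+\nu^{1/2}\|\lambda\cR^2\|_{L^2L^2}\lesssim\gamma^{1/2}\eps .
\end{equation}
\end{lemma}
\begin{proof}
The heat flow is a contraction on $H^1_0$, which bounds $\omega^a_0$. Write $m_k=e^{-\vartheta}$ and $\tau=(\nu k^2)^{1/3}t$, so that $\gamma t\le\tau\le|k|\gamma t$. Then $\Re\vartheta\gtrsim\tau^3$ and $\|\vartheta'\|_{H^1}\lesssim\tau^3+|k|\eps t\lesssim|k|\gamma t(1+\tau^2)$. Consequently
\[
\|m_k\|_{L^\infty}\lesssim e^{-5\gamma t},\qquad |k|\,\|m_k'\|_{L^\infty}+\|m_k''\|\lesssim k^2\gamma t\,e^{-5\gamma t}.
\]
With \eqref{prof} and \eqref{ID}, this gives \eqref{a1} and the bound on $\cD_0(\Lambda\omega^a)$.

The difference $\xi_k=m_k\phi^E_k-\phi^a_k$ vanishes on the walls and solves $\Delta_k\xi_k=2(m_k'\phi^E_k)'-m_k''\phi^E_k$. Hence
\begin{equation}\label{xi}
\|\xi_k\|_{1,k}\lesssim k^2\gamma t\,e^{-5\gamma t}\|\phi^E_k\|_{L^\infty}.
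\end{equation}
Since $\|\Gamma\xi_k\|\lesssim|k|\br t\|\xi_k\|_{1,k}$, the rest of \eqref{a2} follows from \eqref{prof}.

By construction, $\cR_0=(u^a_{\ne}\cdot\nabla\omega^a_{\ne})_0$, and for $k\neq0$
\[
\cR_k=ikU''\xi_k-\nu(\Delta_k+k^2b^2t^2)\omega^a_k-ik\phi^a_k\,\p_y\omega^a_0+(u^a_{\ne}\cdot\nabla\omega^a_{\ne})_k .
\]
We estimate these terms in $L^1L^2$ with the weight $\lambda\le e^{\gamma t}$. By \eqref{xi}, \eqref{prof} and Cauchy-Schwarz in time, the first contributes $O(\gamma^{1/2}\eps)$. By \eqref{a1} and \eqref{a2}, the third contributes $O(\eps^2)$. For the last, use
\begin{equation}\label{null}
\nabla^\perp\phi\cdot\nabla\omega=\Gamma\phi\,\p_x\omega-\p_x\phi\,\Gamma\omega
\end{equation}
and $\Gamma\omega^a_k=g_k:=e^{-ik\Phi}f_k'$. By \eqref{a1} and \eqref{a2}, it contributes $O(\gamma^{-1/2}\eps^2)$, which is $O(\gamma^{1/2}\eps)$. Finally,
\[
(\Delta_k+k^2b^2t^2)\omega^a_k=g_k'-ik\Phi'g_k+\big(k^2b^2t^2-k^2(\Phi')^2-k^2-ik\Phi''\big)\omega^a_k .
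\]
Put $\cR^2_k=-g_k$ for $k\ne0$, so that $\nu^{1/2}\|\lambda\cR^2\|_{L^2L^2}\lesssim\gamma\eps$. Since $\Phi'=bt+O(1)$, the other terms on the right have norm $\lesssim k^2\br t\|f_k\|_{H^1}$. After multiplication by $\nu$ they contribute $O(\nu\gamma^{-2}\eps)=O(\gamma\eps)$.
\end{proof}

\subsection{Estimate of the Forcing Terms}
For test functions $h\in L^2(0,t_*;H^1_0(\T\times I))$ set
\[
n(h)=\|h\|+\|\p_xh\|+\gamma\|\p_yh\|,\qquad \|h\|_Z=\sup_tn(h)+\gamma^{1/2}\|n(h)\|_{L^2_t}+\sup_l\cD_l(h).
\]
Note that $\|h\|_X\lesssim\|h\|_Z$. The nonlocal term in \eqref{eqW} satisfies
\begin{equation}\label{nonloc}
\Big|\int\br{U''\p_x\psi,h}\,dt\Big|\lesssim\sum_{k\ne0}|k|\int\|\psi_k\|_{1,k}\|h_k\|_{-1,k}\,dt\le\cD_0(W)\,\cD_0(h).
\end{equation}

\begin{lemma}\label{lem:N}
We have $\big|\int_0^{t_*}\br{N,h}\,dt\big|\lesssim\cG\|h\|_Z$ and $\big|\int_0^{t_*}\br{N,W}\,dt\big|\lesssim\cG\|W\|_X$.
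\end{lemma}
\begin{proof}
By \eqref{a3}, the terms $\delta\gamma W_{\ne}$ and $\Lambda\cR$ contribute at most $C\cG\|h\|_X$. For a product, with $F=\Lambda f$ and $G=\Lambda g$,
\[
\Lambda(fg)=F_0G_0+F_0G_{\ne}+F_{\ne}G_0+\lambda^{-2}\Lambda(F_{\ne}G_{\ne}).
\]
The operator $\lambda^{-2}\Lambda$ can be moved to $h$, and it does not increase the $X$ or $Z$ norms. So we may estimate products with the weight $\Lambda$ placed on both factors. The bounds below hold equally for the zero and nonzero parts of each factor.

Write $\tilde\omega=\Lambda\omega^a$ and $\tilde u=\Lambda u^a$. By Lemma \ref{lem:app},
\begin{gather*}
\|\tilde u_{\ne}\|_{L^\infty}+\|\p_x\tilde\omega\|_{L^\infty}+\|\Gamma\tilde\omega_{\ne}\|_{L^2_yL^\infty_x}\lesssim\eps e^{-\gamma t},\qquad \|\tilde u_0\|_{L^\infty}+\|\p_y\tilde\omega_0\|\lesssim\eps,\\
\|\br t\tilde u_2\|_{L^2L^\infty}+\|\tilde u_2\|_{L^1L^\infty}\lesssim\eps .
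\end{gather*}
We also use $\|h\|_{L^2_yL^\infty_x}\lesssim n(h)$ and, since $|k|\|\psi_k\|_{L^\infty}^2\le\|\psi_k\|^2_{1,k}$,
\begin{equation}\label{u2}
\|\p_x\psi\|_{L^2_tL^\infty_yL^2_x}\lesssim\cD_0 .
\end{equation}

\medskip\noindent\textbf{The reaction term $u^w\cdot\nabla\omega^a$.} We bound it by $C\gamma^{-1}\eps\|W\|_X\|h\|_X$, so that $h=W$ is allowed. Write
\[
\nabla^\perp\psi\cdot\nabla\tilde\omega=\p_y\psi\,\p_x\tilde\omega-\p_x\psi\,\Gamma\tilde\omega+\Phi'\p_x\psi\,\p_x\tilde\omega .
\]
Paired with $h$, the first two terms are at most a constant times
\[
\eps e^{-\gamma t}\|W\|\,\|h\|+\eps\|\p_x\psi\|_{L^\infty_yL^2_x}\big(e^{-\gamma t}\|h\|+\|h_{\ne}\|\big).
\]
The time integral of this has the required bound, by \eqref{u2}. The third term contains the echoes. Since $\|\Phi'f_l\psi_j\|_{1,j}\lesssim\br t\|f_l\|_{H^1}\|\psi_j\|_{1,j}$, it contributes at most
\[
\sum_{j,l\ne0}\int\lambda|jl|\,\big|\br{\Phi'f_l\psi_j,e^{il\Phi}h_{j+l}}\big|\,dt\lesssim\sum_{l\ne0}l^2\sup_t\big(\br te^{2\gamma t}\|f_l\|_{H^1}\big)\,\cD_0(W)\,\cD_l(h).
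\]
By \eqref{a1}, this is $\lesssim\gamma^{-1}\eps\|W\|_X\|h\|_X$.

\medskip\noindent\textbf{Transport by $u^a$, tested against $h$.} Integrate by parts. Since $\p_xh$ has no zero mode,
\[
|\br{\tilde u\cdot\nabla W,h}|\lesssim\big(\eps\|W_{\ne}\|+\eps e^{-\gamma t}\|W\|+\gamma^{-1}\|\tilde u_2\|_{L^\infty}\|W\|\big)\,n(h).
\]
The time integral is $\lesssim\gamma^{-1}\eps\|W\|_X\|h\|_Z$.

\medskip\noindent\textbf{Transport by $u^w$, tested against $h$.} We have
\begin{align*}
|\br{\p_x\psi\,\p_yW,h}|&\lesssim\|\p_x\psi\|_{L^\infty_yL^2_x}\|\p_yW\|\,n(h),\\
|\br{\p_y\psi_0\,\p_xW,h}|&\lesssim\|W\|\,\|W_{\ne}\|\,n(h),\\
|\br{\p_y\psi_{\ne}\,\p_xW,h}|&\le\|W\|_{L^\infty_yL^2_x}\|\p_x(h\,\p_y\psi_{\ne})\|_{L^1_yL^2_x}\lesssim\|W\|^{1/2}\|\p_yW\|^{1/2}\|W_{\ne}\|\,n(h).
\end{align*}
In the last line we used that $H^1(\T)$ is an algebra and that $\|\p_x\p_y\psi\|\lesssim\|W_{\ne}\|$. Note that $\|n(h)\|_{L^4_t}\le\gamma^{-1/4}\|h\|_Z$. The three time integrals are therefore bounded by $\|W\|_X^2\|h\|_Z$ times, respectively,
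\[
C\nu^{-1/2},\qquad C\gamma^{-1}\le C\nu^{-1/2},\qquad C\nu^{-1/4}\gamma^{-1/2}\gamma^{-1/4}=C\nu^{-1/2}.
\]

\medskip\noindent\textbf{Transport, tested against $W$.} Both $\br{u\cdot\nabla w,w}$ and $\br{u\cdot\nabla w_{\ne},w_{\ne}}$ vanish. Hence
\[
\br{\Lambda(u\cdot\nabla w),W}=(\lambda^2-1)\br{u_2\,\p_yw_0,w_{\ne}}=(1-\lambda^{-2})\br{(\tilde u_2-\p_x\psi)\,\p_yW_0,W_{\ne}} .
\]
Since $1-\lambda^{-2}\le\min(1,2\gamma t)$, the time integral is $\lesssim(\gamma\eps+\cD_0)\nu^{-1/2}\|W\|_X^2\lesssim\cG\|W\|_X$.
\end{proof}

\subsection{Reduction to Low Frequencies}
\begin{lemma}\label{lem:red}
Let $1\le k_0\le M\le\gamma^{-1}$. With constants independent of $k_0$ and $M$,
\begin{align}
\|W\|_X&\le C_1(\cD_0+\cG),\label{r1}\\
\sum_{|k|>k_0}|k|\,\|W_k\|^2_{L^2H^{-1}_k}&\lesssim k_0^{-1}\|W\|_X^2+\cG\|W\|_X,\label{r2}\\
M\sum_{0<|k|\le k_0}\|W_k\|^2_{L^2H^{-1}_M}&\lesssim\|W\|_X^2+\cG\|W\|_X.\label{r3}
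\end{align}
\end{lemma}
\begin{proof}
Fix $l\in\mathbb Z$, a set $\mathcal K\subset\mathbb Z\setminus\{l\}$, and $\theta\in(0,1]$, with $\theta=1$ if $l\ne0$. For $k\in\mathcal K$ let $\fA_k$ be the operator of Lemma \ref{lem:A} with $\sigma=\theta\gamma$ and some $\kappa_k\in[|k-l|,|k-l|+\gamma^{-1}]$. Our bounds will not depend on $\mathcal K$, so we may assume that it is finite. Put
\[
h=\varrho_l^2\sum_{k\in\mathcal K}e^{ikx}\fA_kW_k .
\]
We have $\br k/|k-l|\lesssim\br l$. So $\|\fA_k\|\le\pi/|k-l|$ and \eqref{A1} give
\[
n(h)\lesssim\theta^{-1}\|W_{\ne}\|\quad\text{if }l=0,\qquad n(h)\lesssim e^{-\gamma t}\|W\|\quad\text{if }l\ne0 .
\]
By \eqref{A2}, $\cD_{l'}(h)\lesssim\cD_{l'}(W)$ for every $l'$. Thus $\|h\|_Z\lesssim\theta^{-1}\|W\|_X$.

Multiply \eqref{A3} by the nonincreasing function $\varrho_l^2$, sum over $k$ and integrate. Using \eqref{eqW}, \eqref{nonloc}, Lemma \ref{lem:N} and $\fA_k\ge0$, we obtain
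\begin{equation}\label{obs}
\sum_{k\in\mathcal K}\kappa_k\int\varrho_l^2\|e^{il\Phi}W_k\|^2_{-1,\kappa_k}dt\lesssim\theta\gamma\int\br{h,W}\,dt+\cE(W)\cE(h)+\cD_0(W)\cD_0(h)+\cG\|h\|_Z .
\end{equation}

\noindent\textbf{Proof of \eqref{r3} and \eqref{r2}.} Take $l=0$ and $\theta=1$. The choice $\mathcal K=\{0<|k|\le k_0\}$, $\kappa_k=M$ gives \eqref{r3}. With $\mathcal K=\{|k|>k_0\}$ and $\kappa_k=|k|$, the bound on $\|\fA_k\|$ and \eqref{A2} give a factor $k_0^{-1}$ in each of the first three terms on the right of \eqref{obs}. This proves \eqref{r2}.

\medskip\noindent\textbf{Proof of \eqref{r1}.} Let $\mathcal Y=(\cE+\cD_0+\cG)\|W\|_X$. For $l\ne0$ take $\kappa_k=|k-l|$. The first term on the right of \eqref{obs} is $O(\cE^2)$, so $\cD_l^2\lesssim\mathcal Y$.

Next take $l=0$, $\mathcal K=\{0<|k|\le\gamma^{-1}\}$ and $\kappa_k=\gamma^{-1}$. For $g\in H^1_0$, the inequality $\|g\|^2\le\|g\|_{-1,\kappa}\|g\|_{1,\kappa}$ implies
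\[
\gamma\|g\|^2\le\gamma^{-1}\|g\|^2_{-1,1/\gamma}+\nu\|g'\|^2 .
\]
For $|k|>\gamma^{-1}$ we have $\gamma\le\nu k^2$. So \eqref{obs} gives $\cB^2\le C\theta\cB^2+C\theta^{-1}\mathcal Y$. Fixing $\theta$ small, we get $\cB^2\lesssim\mathcal Y$. Altogether $\|W\|_X^2\lesssim\mathcal Y$, that is, $\|W\|_X\lesssim\cE+\cD_0+\cG$.

Finally, test \eqref{eqW} against $W$ on $(0,t)$ for $t\le t_*$. By \eqref{nonloc} and Lemma \ref{lem:N}, $\cE^2\lesssim(\cD_0+\cG)\|W\|_X$. Young's inequality now gives \eqref{r1}.
\end{proof}

\subsection{The Low Frequencies}
Let $e_n=\sin(n\pi(y+1)/2)$, $n\ge1$, and define
\[
\zeta_k(t)=ik\int_0^tS(t,s)U''(s)\psi_k(s)\,ds,\qquad\text{so that}\qquad(1-K)\psi_k=\Delta_k^{-1}(W_k-\zeta_k).
\]

\begin{lemma}\label{lem:low}
For $k\ne0$ and $n\ge1$,
\[
\|\br{W_k-\zeta_k,e_n}\|_{L^2(0,t_*)}\le C_{k,n}\big(\gamma^{1/4}\|W\|_X+\cG\big).
\]
\end{lemma}
\begin{proof}
Constants may depend on $k$ and $n$. Let $q\in L^2(0,t_*)$ have norm one. Write $\tau=t-s$ and $m(\tau,y)=\exp(-\nu k^2b^2\tau^3/3)$, and set
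\[
h(s)=\int_s^{t_*}q(t)\,m(\tau)\,\overline{S(t,s)}\,e_n\,dt .
\]
Define $h^0$ in the same way with $m$ replaced by $1$. We have
\[
\|m(\tau)\|_{C^2}\lesssim e^{-2\gamma\tau},\qquad \|m(\tau)-1\|_{C^2}\lesssim\min(1,\gamma\tau).
\]

\noindent\textbf{The equation for $h$.} Since $(\Phi'(t)-\Phi'(s))^2=b^2\tau^2+O(\br\tau)$, the leading viscous term cancels the derivative of $m$. Thus
\[
(-\p_s-ikU-\nu\Delta_k)h=q\,e_n+r,\qquad \|r(s)\|\lesssim\nu\int_s^{t_*}|q(t)|\br\tau e^{-2\gamma\tau}dt,
\]
and so $\|r\|_{L^2L^2}\lesssim\nu\gamma^{-2}=\gamma$. Test the $k$-th mode of \eqref{eqW} against $h$, and subtract the identity $\int\bar q\br{\zeta_k,e_n}=\int\br{ikU''\psi_k,h^0}$. This gives
\begin{equation}\label{dual}
\int\bar q\,\br{W_k-\zeta_k,e_n}\,dt=\br{W_k(0),h(0)}+\int\Big(\br{N_k,h}-\br{W_k,r}+\br{ikU''\psi_k,h-h^0}\Big)ds .
\end{equation}
The term with $r$ is $O(\gamma^{1/2}\cB)$. By Lemma \ref{lem:N}, it remains to show that
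\begin{equation}\label{claim}
\|e^{ikx}h\|_Z\lesssim1,\qquad \|h-h^0\|_{L^2H^{-1}_k}\lesssim\gamma^{1/4}.
\end{equation}

\noindent\textbf{Proof of \eqref{claim}.} The function $\cV(m(\tau)e^{ikP(t)}e_n)$ vanishes at the ends of $J$ and has $C^2$ norm $O(e^{-2\gamma\tau})$. Two integrations by parts give
\[
|\cF_kh(s,\eta)|\lesssim\int_s^{t_*}|q(t)|\,e^{-2\gamma\tau}\br{\eta-kt}^{-2}dt\le\rho(\eta):=\int_0^{t_*}|q(t)|\br{\eta-kt}^{-7/4}dt .
\]
By Young's inequality, $\|\rho\|_{L^2}\lesssim1$. Then \eqref{four} and \eqref{pi} give $\cD_l(e^{ikx}h)\lesssim1$ for all $l$. Next,
\[
(1+\gamma\br{\eta-ks})e^{-2\gamma\tau}\lesssim(1+\gamma\br{\eta-kt})e^{-\gamma\tau}.
\]
Use \eqref{four}, with Young's inequality for the first term on the right and Minkowski's inequality for the second. We find
\[
n(e^{ikx}h(s))^2\lesssim\int_s^{t_*}|q|^2e^{-2\gamma\tau}dt+\Big(\gamma\int_s^{t_*}|q|e^{-\gamma\tau}dt\Big)^2\lesssim\int_s^{t_*}|q|^2e^{-\gamma\tau}dt .
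\]
This proves the first bound in \eqref{claim}.

For the second, note that $\min(1,\gamma\tau)\lesssim\gamma^{1/4}\br{\eta-ks}^{1/4}\br{\eta-kt}^{1/4}$. The same integrations by parts, with $m-1$ in place of $m$, give
\[
|\cF_k(h-h^0)(s,\eta)|\lesssim\gamma^{1/4}\br{\eta-ks}^{1/4}\rho(\eta).
\]
The bound follows from \eqref{four}, because $\br{\eta-ks}^{-3/2}$ is integrable in $s$. Taking the supremum over $q$ in \eqref{dual} completes the proof.
\end{proof}

\subsection{Completing the Nonlinear Estimate}
\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $k_0\le M\le\gamma^{-1}$ and $0<|k|\le k_0$. Expanding in the basis $e_n$, we have
\[
\|g\|^2_{-1,k}\le\sum_{n\le M}|\br{g,e_n}|^2+2\|g\|^2_{-1,M}.
\]
Lemma \ref{lem:free} gives $M\|\zeta_k\|^2_{L^2H^{-1}_M}\lesssim\cD_0^2$. Apply the expansion to $g=W_k-\zeta_k$, and use \eqref{inv}, \eqref{r3} and Lemma \ref{lem:low}. We obtain
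\[
\|\psi_k\|^2_{L^2H^1_k}\lesssim\|W_k-\zeta_k\|^2_{L^2H^{-1}_k}\le CM^{-1}\big(\|W\|_X^2+\cG\|W\|_X\big)+C_{k_0,M}\big(\gamma^{1/2}\|W\|_X^2+\cG^2\big).
\]
Multiply by $|k|$, sum over $0<|k|\le k_0$ and add \eqref{r2}. This gives
\[
\cD_0^2\le\big(Ck_0^{-1}+C_{k_0}M^{-1}+C_{k_0,M}\gamma^{1/2}\big)\|W\|_X^2+C_{k_0,M}\big(\cG\|W\|_X+\cG^2\big).
\]
Choose $k_0$ large, then $M$ large, and then $\nu_0$ small. By Young's inequality, $\cD_0\le(2C_1)^{-1}\|W\|_X+C\cG$. The proposition now follows from \eqref{r1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\delta$ and $c_0$ so small that $\eps\le\gamma$ and $C_0(\delta+\gamma^{-1}\eps)\le1/2$. Proposition \ref{prop:main} becomes
\[
\|W\|_X\le2C_0\big(\eps_r+\gamma^{1/2}\eps\big)+2C_0\nu^{-1/2}\|W\|_X^2,\qquad\text{where}\quad\eps_r+\gamma^{1/2}\eps\lesssim c_0\nu^{1/2}.
\]
The norm $\|W\|_X$ is continuous in $t_*$ and equals $\eps_r$ at $t_*=0$. If $c_0$ is small enough, a continuity argument gives $\|W\|_X\lesssim\eps_r+\nu^{1/6}\eps_s$ for all $t_*$. Adding the bounds of Lemma \ref{lem:app}, we get
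\[
\sup_t\|\Lambda\omega\|+\cD_0(\Lambda\omega)\lesssim\eps_s+\eps_r .
\]
These are the first and third estimates of the theorem. Finally, the energy identity for \eqref{vort}, Poincar\'e's inequality and $e^{\delta\nu t}\le\lambda$ give
\[
\frac d{dt}\big(e^{2\delta\nu t}\|\omega\|^2\big)\lesssim\lambda^2\sum_{k\ne0}|k|\,\|\omega_k\|^2_{-1,k}.
\]
The time integral of the right side is $\cD_0(\Lambda\omega)^2$, which proves the second estimate.
\end{proof}

\end{document}
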